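# Computing Slim Tree-Cut Width in Optimal Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slim tree-cut width is an edge-cut analogue of treewidth due to Ganian and Korchemna. For an $n$-vertex graph of slim tree-cut width $k$, their algorithm finds a decomposition of slim width at most $6(k+1)^3$ in time $2^{O(k^2\log k)}n^4$. They left the computation of optimal decompositions open, both for their parameter and for Wollan's tree-cut width.

We compute optimal decompositions for both parameters in time $2^{O(k^2)}n$, and we show that time $2^{o(k^2)}n^{O(1)}$ is impossible under the Exponential Time Hypothesis. The same algorithm computes carving-width in time $2^{O(k)}n$. We also sharpen both inequalities relating slim tree-cut width to super edge-cut width.

## 1 Introduction

An algorithm that exploits a width parameter usually needs a decomposition of its input, and its running time depends heavily on the width of that decomposition. For treewidth, optimal decompositions can be found in linear time for every fixed width [1]. Some problems, however, stay hard on graphs of small treewidth and call for decompositions along small edge cuts.

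Wollan [22] introduced *tree-cut width* to describe such decompositions. Ganian and Korchemna [8] later proposed the more restrictive *slim tree-cut width*. It retains the structural properties of Wollan's parameter and makes further problems fixed-parameter tractable, among them Edge Disjoint Paths and List Coloring.

So far, decompositions for these parameters have been computed only approximately. Kim, Oum, Paul, Sau and Thilikos [12] gave a 2-approximation for tree-cut width, from which Ganian and Korchemna derived a decomposition of cubic slim width. The latter authors asked for an exact algorithm and suggested a constant-factor approximation as an intermediate goal.

**Contribution.** We give an exact deterministic algorithm for both parameters. On simple graphs it runs in time $2^{O(k^2)}n$, which is faster than either approximation (Theorem 15). We then show that the exponent $k^2$ is optimal under the Exponential Time Hypothesis, ETH (Theorem 17).

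| Parameter | Source | Output width | Running time |
|---|---|---|---|
| slim tree-cut width | [8] | $6(k+1)^3$ | $2^{O(k^2\log k)}n^4$ |
| tree-cut width | [12] | $2k$ | $2^{O(k^2\log k)}n^2$ |
| both | Theorem 15 | $k$ | $2^{O(k^2)}n$ |
| carving-width | [13] | $k$ | $2^{O(k^2)}n^{O(1)}$ |
| carving-width | Corollary 16 | $k$ | $2^{O(k)}n$ |

*Table 1. Algorithms that construct a decomposition of a simple graph of width $k$.*

The algorithm works bottom-up and collects vertex sets that can already be decomposed. There may be $n^{\Omega(k)}$ such sets. Our main observation is that the collected sets can be enlarged, by uncrossing them with each other, until every vertex lies in at most $4^k$ of them. Nothing needed later is lost in this process. We obtain linear time by running the procedure on small regions and contracting the sets it finds.

Finally, we revisit the equivalence of slim tree-cut width with super edge-cut width from [8]. We replace one quadratic bound by a linear one, and we determine the other up to a factor of $1+o(1)$ (Proposition 18).

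**Related Work.** Giannopoulou, Kwon, Raymond and Thilikos [10] bounded the size of the immersion obstructions for tree-cut width. This gives a linear-time algorithm for *deciding* whether the tree-cut width is at most a fixed $k$. Computing tree-cut width is NP-hard [12]. Carving-width [18] has a linear fixed-parameter algorithm [20], and Korhonen and Oum [13] recently lowered the dependence on $k$ to $2^{O(k^2)}$.

We build on several known ideas.

- The reduction to edge-connected pieces follows [12] and [2].
- Growing a family of decomposable sets resembles the loose tangles of Oum and Seymour [16].
- The proof of Lemma 6 adapts the counting argument for important cuts [4, 14].
- Uncrossing a cover into a partition is familiar from min-max multiway cut [19].
- Titanic sets come from [17]. Their use for safe contraction in branch-decompositions is due to [9, 13], and we extend it to trees of larger degree.

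## 2 Preliminaries

Graphs are finite and loopless, and may have parallel edges unless called simple. We write $V=V(G)$, $n=|V|$, $m=|E(G)|$ and $\|G\|=n+m$. The *order* $d(A)$ of $A\subseteq V$ is the number of edges with exactly one end in $A$. The function $d$ is symmetric and submodular:
$$d(A\cap B)+d(A\cup B)\le d(A)+d(B).$$
A nonempty set $A$ is *connected* if $G[A]$ is. The *components* of a set $A$ are the vertex sets of the components of $G[A]$, and their orders sum to $d(A)$. The graph $G/A$ arises by identifying $A$ to one vertex and deleting loops.

**Tree-Cut Width.** A *tree-cut decomposition* of $G$ consists of a tree $T$ and pairwise disjoint, possibly empty *bags* $X_t$, $t\in V(T)$, with union $V$. Every edge of $T$ splits $V$ into two sides, whose common order is the *adhesion* of the edge. The *torso* at $t$ is obtained from $G$ by identifying, for each component of $T-t$, all vertices in the bags of that component.

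To *suppress* a vertex of degree at most two, delete it and, if it had two distinct neighbors, join them by a new edge. For $c\in\{1,2,3\}$, the *$c$-center* at $t$ is obtained from the torso by exhaustively suppressing vertices outside $X_t$ of degree less than $c$. The *$c$-width* of the decomposition is the maximum of all adhesions and all numbers of vertices in $c$-centers. Let $\mathrm{wd}_c(G)$ be the least $c$-width of a decomposition of $G$.

Then $\mathrm{wd}_3$ is the tree-cut width $\mathrm{tcw}$, $\mathrm{wd}_2$ is the slim tree-cut width $\mathrm{stcw}$, and $\mathrm{wd}_1$ is the parameter $\mathrm{tcw}_0$ of [8]. Clearly $\mathrm{tcw}\le\mathrm{stcw}\le\mathrm{tcw}_0$.

**Important Sets.** A set $A'$ *dominates* $A$ if $A\subseteq A'$ and $d(A')\le d(A)$. A connected set $C\subseteq U$ is *important in $U$* if no other connected subset of $U$ dominates it. Every connected subset of $U$ is dominated by a set important in $U$. The important sets containing $v$ are the $v$-sides of the important $(v,V\setminus U)$-cuts, so the following standard result applies.

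**Theorem 1** ([4, 14], see [5, Section 8.2]). *Let $G$ be connected and $v\in U\subseteq V$. At most $4^j$ sets of order at most $j$ contain $v$ and are important in $U$. They can be listed in time $4^j\|G\|^{O(1)}$.*

## 3 Carvings of Bounded Degree

### 3.1 Definitions and Comparison

We first reduce all three parameters to a single problem that does not involve suppression.

**Definition 2.** An *$(a,b)$-carving* of $G$ is a tree of maximum degree at most $a$ with leaf set $V$, such that every *inner* edge (an edge joining two non-leaves) splits $V$ into sides of order at most $b$.

The *branches* at a non-leaf $t$ are the subsets of $V$ lying in the components of the tree minus $t$. Each branch is a single vertex or has order at most $b$.

For $k\ge2$, a $(k,k)$-carving gives a tree-cut decomposition with adhesions at most $k$ and torsos of at most $k$ vertices. To obtain it, keep the non-leaves and put each leaf into the bag of its neighbor. If $n\le2$, use a single bag.

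A *$c$-class* is an equivalence class of the relation "equal, or joined by $c$ edge-disjoint paths". Let $Q$ be a $c$-class, where $c\le3$. Then
$$\text{every component } M \text{ of } G-Q \text{ satisfies } d(M)<c. \tag{1}$$
Indeed, otherwise a spanning tree of $M$ contains a vertex $x$ with $c$ edge-disjoint paths to $Q$. A cut with fewer than $c$ edges cannot split $Q$, so it cannot separate $x$ from $Q$ either. This would give $x\in Q$.

Let $G_Q$ be obtained from $G[Q]$ by adding a *virtual edge* $uv$ for each component of $G-Q$ whose two outgoing edges end in distinct vertices $u,v\in Q$. Virtual edges occur only for $c=3$. The graph $G_Q$ is connected.

**Lemma 3.** *Let $k\ge2$ and $c\in\{1,2,3\}$. Then $\mathrm{wd}_c(G)\le k$ if and only if $G_Q$ has a $(k,k)$-carving for every $c$-class $Q$. The graphs $G_Q$ can be computed in linear time, and their carvings can be combined into a decomposition of $c$-width at most $k$ in linear time.*

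*Proof.* Take a decomposition of $c$-width at most $k$ and a class $Q$ with $|Q|\ge2$. Attach each vertex of $Q$ as a leaf to the node whose bag contains it, and keep the minimal subtree spanning these leaves. Virtual edges are realized by edge-disjoint paths of $G$ that use no edge of $G[Q]$. Hence the sides of every inner edge have order at most $k$ in $G_Q$.

The degree of a non-leaf $t$ is the number of torso vertices at $t$ that contain a vertex of $Q$. These are pairwise joined by $c$ edge-disjoint paths, and suppressing other vertices preserves this property. They therefore all survive in the $c$-center, so there are at most $k$ of them.

For the converse, let $\widehat G$ arise by identifying each class to a vertex. By (1), no component of $G-Q$ splits a class, so the components of $G-Q$ correspond to those of $\widehat G-Q$. Applying (1) again, every block of $\widehat G$ has maximum degree less than $c$. Each block with an edge is thus a single edge or a cycle.

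Turn the carving of each $G_Q$ into a tree-cut decomposition $T_Q$. For each block $\Gamma$ with an edge, add a node with an empty bag. For every class $Q$ on $\Gamma$, pick an edge of $\Gamma$ incident with $Q$, and join the new node to the node of $T_Q$ containing the end of that edge in $Q$. This gives one tree for each component of $G$. We connect these trees arbitrarily, which only adds isolated vertices to torsos.

Every new tree edge has adhesion less than $c$, hence at most $k$. Adhesions inside $T_Q$ do not change. Indeed, each component of $G-Q$ with a neighbor in $Q$ is placed with one such neighbor, so it contributes exactly as its virtual edge did, if it has one.

The torso at the node for $\Gamma$ is $\Gamma$ plus isolated vertices, and it is suppressed entirely. At a node of $T_Q$, the torso has at most $k$ vertices apart from those arising from new tree edges. The latter have degree less than $c$ and are suppressed.

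The $c$-classes can be found in linear time (see [15] for $c=3$). So can the blocks of $\widehat G$, which determine the virtual edges. ∎

### 3.2 Good Sets

Until the end of Theorem 14, we fix $a\ge3$, $b\ge1$ and a connected graph $G$.

**Definition 4.** A *certificate* for $A\subseteq V$ is a rooted tree with leaf set $A$ in which every non-leaf has between $2$ and $a-1$ children, and the leaves below any non-leaf form a set of order at most $b$. A set is *good* if it is empty or has a certificate.

Every singleton is good, even if its vertex is *heavy*, meaning that it has degree greater than $b$. A set of order at most $b$ is good if it is a disjoint union of at most $a-1$ good sets. Moreover,
$$G\text{ has an }(a,b)\text{-carving}\iff V\text{ is a disjoint union of at most }a\text{ good sets.}\tag{2}$$
Our algorithms store every good set together with a certificate. The next lemma allows good sets to overlap.

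**Lemma 5.** *Let $A_1,\dots,A_q$ be good sets with union $U$. The following hold, and the certificates can be computed in polynomial time.*

1. *Every component of a good set is good.*
2. *$U$ is a disjoint union of $q$ good sets.*
3. *If $\sum_i d(A_i)\le b$, then $U$ is good.*
4. *If $q\le a-1$, then every set of order at most $b$ that is important in $U$ is good.*

*Proof.* Say that $Z$ *trims* $A$ if $d(Y\cap Z)\le d(Y)$ for all $Y\subseteq A$. If $Z$ trims a good set $A$, then $A\cap Z$ is good: delete the leaves outside $Z$ from the certificate and remove redundant nodes. By submodularity, $Z$ trims $A$ whenever $d(Z\cup Y)\ge d(Z)$ for all $Y\subseteq A$.

Every component of $A$ trims $A$, which proves item 1.

For item 2, take $i\ne j$. Let $Z$ have minimum order among the sets that contain $A_i\setminus A_j$ and avoid $A_j\setminus A_i$. For $Y\subseteq A_i$, the set $Z\cup Y$ satisfies the same two constraints, so $Z$ trims $A_i$. Symmetrically, $V\setminus Z$ trims $A_j$. Replace $A_i$ and $A_j$ by the disjoint good sets $A_i\cap Z$ and $A_j\setminus Z$, which have the same union. Sets only shrink, so it suffices to treat each pair once.

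For two sets, item 3 follows from item 2, since $d(A_1\cup A_2)\le d(A_1)+d(A_2)$ and $a-1\ge2$. The general case follows by induction.

For item 4, let $C$ be important in $U$ with $d(C)\le b$. No set $C'$ with $C\subseteq C'\subseteq U$ has smaller order than $C$, as its component containing $C$ would be another set dominating $C$. Hence $C$ trims every $A_i$. So $C$ is the union of the $q$ good sets $A_i\cap C$, and it is good by item 2. ∎

## 4 Computing Optimal Decompositions

### 4.1 Stable Families

Fix $N\subseteq V$. A *family* is a collection of connected good subsets of $N$, each of order at most $b$. A family $\mathcal F$ is *stable* if $A$ is important in $A\cup B$ for all $A,B\in\mathcal F$. Although this condition involves only pairs of members, it bounds the size of the whole family.

**Lemma 6.** *In a stable family $\mathcal F$, every vertex lies in at most $4^j$ members of order at most $j$.*

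*Proof.* For a connected set $S$ and a set $W$ disjoint from it, let
$$\mathcal F(S,W)=\{A\in\mathcal F: S\subseteq A,\ A\cap W=\emptyset,\ d(A)\le j\}.$$
Suppose that this collection is nonempty. Call $R$ a *candidate* for $(S,W)$ if $S\subseteq R\subseteq B$ for some $B\in\mathcal F(S,W)$. Let $\lambda$ be the least order of a candidate, and let $e$ be the number of edges between $S$ and $W$. Then $e\le\lambda\le j$. We prove
$$|\mathcal F(S,W)|\le 2^{\mu},\qquad\text{where }\mu=2j-\lambda-e\ge0,$$
by induction on $\mu$. The lemma is the case $S=\{v\}$, $W=\emptyset$.

Some candidate of order $\lambda$ is connected, since we may pass to the component containing $S$. Let $R$ be an inclusion-maximal connected candidate of order $\lambda$, with $R\subseteq B\in\mathcal F(S,W)$.

Consider any $A\in\mathcal F(S,W)$. The set $A\cap R$ is a candidate, so $d(A\cap R)\ge d(R)$. Submodularity gives $d(A\cup R)\le d(A)$. Thus $A\cup R$ is a connected subset of $A\cup B$ dominating $A$, and stability forces $R\subseteq A$.

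If all neighbors of $R$ lie in $W$, then $R$ is the only member of $\mathcal F(S,W)$. Otherwise, choose a neighbor $w\notin R\cup W$ of $R$. Then
$$\mathcal F(S,W)=\mathcal F(R\cup\{w\},W)\ \cup\ \mathcal F(R,W\cup\{w\}).$$
Candidates for either new pair are candidates for $(S,W)$, and neither $\lambda$ nor $e$ decreases. For the first pair $\lambda$ increases, by the maximality of $R$. For the second pair $e$ increases. Each of the two collections is therefore empty or has at most $2^{\mu-1}$ members. ∎

**Lemma 7.** *Given a family $\mathcal F$, one can compute in time $4^b(|\mathcal F|+\|G\|)^{O(1)}$ a stable family in which every member of $\mathcal F$ is dominated by some member.*

*Proof.* Suppose that $A$ is not important in $A\cup B$ for some members $A,B$. Use Theorem 1 to replace $A$ by a set that is important in $A\cup B$ and dominates $A$. The new set is good by Lemma 5(4), and it is strictly larger than $A$. The number of members never grows, so there are at most $n|\mathcal F|$ replacements. ∎

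### 4.2 The Exact Algorithm

A family $\mathcal F$ *supports* a good set $Y$ if $Y$ is a single heavy vertex or every component of $Y$ is dominated by a member of $\mathcal F$. The next lemma finds the relevant unions of supported sets.

**Lemma 8.** *Let $\mathcal F$ be stable with $V\notin\mathcal F$, and let $q\le a$. In time $2^{O(ab)}\|G\|^{O(1)}$ one can compute a list $\mathcal U$ of $2^{O(ab)}n$ sets, each given as a union of at most $q$ good subsets of $N$, with the following property. If a connected set $C\subseteq N$ of order at most $b$ is a disjoint union of at most $q$ good sets supported by $\mathcal F$, then $C\subseteq U$ for some $U\in\mathcal U$.*

*Proof.* A *tile* is either a member of $\mathcal F$, whose *weight* is its order, or a heavy singleton in $N$, whose weight is $b$. Weights are positive because $G$ is connected and $V\notin\mathcal F$. By Lemma 6, each vertex lies in at most $4^j+1\le5^j$ tiles of weight $j$.

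We branch as follows. In the first step, choose a vertex $v\in N$ and a tile containing it. Let $U$ always denote the union of the chosen tiles. While some unmarked vertex outside $U$ has a neighbor in $U$, take the first such vertex $w$ in a fixed ordering of $V$. In one step, either mark $w$ or choose a tile containing $w$. We abandon a run if it exceeds $3ab$ steps or total weight $ab$.

When a run ends, test whether its tiles can be divided into at most $q$ groups of weight at most $b$ each. There are at most $ab$ tiles, so dynamic programming over subsets does this in time $2^{O(ab)}$. If the test succeeds, add $U$ to $\mathcal U$. The union of each group is good: either the group is a single heavy vertex, or Lemma 5(3) applies.

To count the runs for a fixed $v$, record the weight chosen in each step, with $0$ for marking. There are $2^{O(ab)}$ sequences of at most $3ab$ nonnegative integers with sum at most $ab$. Each allows at most $5^{ab}$ choices of tiles. This gives the bounds on time and size.

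Now let $C$ be the disjoint union of supported sets $Y_1,\dots,Y_{q'}$ with $q'\le q$. Assign a tile to each component $K$ of each $Y_i$. This is $K$ itself if $Y_i$ is a heavy vertex, and a member of $\mathcal F$ dominating $K$ otherwise. The tiles assigned to the components of one $Y_i$ have total weight at most $b$.

Consider a run that starts in $C$, marks $w$ whenever $w\notin C$, and otherwise chooses the tile assigned to the component containing the current vertex. No component is used twice. Hence the run chooses at most $ab$ tiles, of total weight at most $ab$, and they can be grouped as required.

Each marked vertex is the outer end of an edge that leaves a chosen member of $\mathcal F$ or leaves $C$. The second case covers the neighbors of heavy tiles, since these tiles lie in $C$. So at most $ab+b$ vertices are marked, and the run is not abandoned. As $C$ is connected and contains no marked vertex, the run ends with $C\subseteq U$. ∎

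**Proposition 9.** *Each of the following can be done in time $2^{O(ab)}\|G\|^{O(1)}$.*

1. *Given $N\subseteq V$, compute a family such that every connected good subset of $N$ with at least two vertices is contained in a member.*
2. *Find an $(a,b)$-carving of $G$, or determine that none exists.*

*Proof.* If $V$ ever becomes a member of a family, we stop, as $\{V\}$ and its certificate solve both tasks. Otherwise we compute stable families $\mathcal F_1,\dots,\mathcal F_n$ with the following invariant: every connected good set $C\subseteq N$ with $|C|\le h$ and $d(C)\le b$ is dominated by a member of $\mathcal F_h$.

To obtain $\mathcal F_1$, apply Lemma 7 to the non-heavy singletons of $N$. Given $\mathcal F_h$, compute $\mathcal U$ by Lemma 8 with $q=a-1$. For each $U\in\mathcal U$, add to $\mathcal F_h$ all sets of order at most $b$ that are important in $U$. These are good by Lemma 5(4). Then apply Lemma 7 to obtain $\mathcal F_{h+1}$.

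Domination is transitive, so it suffices to check the invariant for $|C|=h+1$. The root of a certificate splits $C$ into at most $a-1$ good sets of size at most $h$. By Lemma 5(1) and the invariant, $\mathcal F_h$ supports them. Hence $C\subseteq U$ for some $U\in\mathcal U$, and one of the added sets dominates $C$.

By Lemma 6, every $\mathcal F_h$ has at most $4^bn$ members, so each round takes time $2^{O(ab)}\|G\|^{O(1)}$. The family $\mathcal F_n$ solves the first task.

For the second task, take $N=V$. Then $\mathcal F_n$ supports every good set. Apply Lemma 8 with $q=a$. If a carving exists, then $V\in\mathcal U$ by (2). If $V\in\mathcal U$, then Lemma 5(2) and (2) produce a carving. ∎

### 4.3 Linear Running Time

We now apply Proposition 9 only to graphs of size $2^{O(ab)}$ and use the results to shrink $G$. Call a nonempty set $Z$ *titanic* if every partition of $Z$ into at most $a$ parts has a part of order at least $d(Z)$.

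**Lemma 10.** *Let $Z$ be good and titanic with $|Z|\ge2$. Then $G$ has an $(a,b)$-carving if and only if $G/Z$ has one.*

*Proof.* Let $z$ be the vertex replacing $Z$. Substituting a certificate of $Z$ for the leaf $z$ turns a carving of $G/Z$ into a carving of $G$.

For the converse we may assume $Z\ne V$, so $d(Z)>0$ and $n\ge3$. Call $Y\subseteq V$ *rich* if $d(Y\cap Z)\ge d(Z)$. By submodularity, a rich set satisfies $d(Y\cup Z)\le d(Y)$.

Let $\omega(Y)$ be the number of edges between $Y\cap Z$ and $V\setminus Z$. We claim that $Y$ is rich whenever $\omega(Y)\ge d(Z)/2$. Indeed, in that case
$$d(Z\cap Y)-d(Z\setminus Y)=\omega(Y)-\omega(V\setminus Y)\ge0,$$
and one of $Z\cap Y$ and $Z\setminus Y$ has order at least $d(Z)$ because $Z$ is titanic.

Take a carving of $G$ and move the weight $\omega(\{v\})$ of each leaf $v$ to its neighbor. Let $t$ be a weighted centroid of the subtree of non-leaves. For every inner edge, the side containing $t$ has weight at least $d(Z)/2$ and is therefore rich. Since $Z$ is titanic, some branch $Y$ at $t$ is rich as well. Let $f$ be the edge from $t$ towards $Y$.

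If $f$ ends in a leaf, that leaf belongs to $Z$, and we rename it $z$. Otherwise we subdivide $f$ and attach a new leaf $z$ to the subdividing node. In both cases, delete the remaining leaves in $Z$ and repeatedly prune unlabelled leaves.

Degrees remain at most $a$. Every inner edge now displays a cut corresponding to $Y'\cup Z$, where $Y'$ is a rich side of an old inner edge. For the two halves of $f$, these sides are $Y$ and $V\setminus Y$. All orders are thus at most $b$. ∎

**Lemma 11.** *Given a connected good set $A$ with $|A|>a^b$, one can find a connected good titanic set $Z\subseteq A$ with $|Z|\ge2$ in time $4^b\|G\|^{O(1)}$.*

*Proof.* Call a set $P$ *bulky* if $|P|>a^{d(P)}$. The set $A$ is bulky and important in itself. Using Theorem 1, find a bulky set $Z$ of minimum order among the sets important in $A$. It has at least two vertices, and it is good by Lemma 5(4).

Suppose that $Z$ is not titanic; in particular, $Z\neq V$. Then $Z$ has a partition into at most $a$ parts of order less than $d(Z)$, and the largest part $P$ is bulky. The components of $P$ have positive orders with sum $d(P)$. Since $a^x+a^y\le a^{x+y}$ for $x,y\ge1$, one of them is bulky. A set that is important in $A$ and dominates this component is bulky and has order less than $d(Z)$, a contradiction. ∎

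Put $s=ab\cdot a^b$. A *witness* is a connected good set $C$ with $a^b<|C|\le s$.

**Lemma 12.** *If $G$ has an $(a,b)$-carving and $n>s$, then $G$ has a witness.*

*Proof.* Every good set has at most $b$ components. By (2) and Lemma 5(1), $V$ is a union of at most $ab$ connected good sets, so one of them has more than $a^b$ vertices. Let $C$ be a smallest connected good set with more than $a^b$ vertices. The root of its certificate shows that $C$ is a union of at most $ab$ smaller connected good sets. Hence $|C|\le s$. ∎

It remains to search for witnesses locally. Suppose that $G$ has maximum degree at most $D=a(b+1)$ and that $n>s$. A *clustering* is a partition of $V$ into connected *clusters*, each with more than $s$ and at most $(D+1)s+1$ vertices. One can be found in linear time. Repeatedly cut off a lowest subtree with more than $s$ vertices from a rooted spanning tree, and merge any remainder into an adjacent cluster.

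**Lemma 13.** *Given a clustering and a vertex $v$, one can compute in time $2^{O(ab)}$ a set $N$ of $2^{O(ab)}$ vertices that contains every witness containing $v$.*

*Proof.* Let $N_0$ be the cluster of $v$. Given a union of clusters $N_i$, take the subgraph induced by $N_i$ and all adjacent clusters. Form $G_i$ by adding a new vertex $r$, joined by a single edge to one vertex of each cluster in this subgraph.

List all sets of order at most $2b$ in $G_i$ that contain $v$ and are important in $V(G_i)\setminus\{r\}$. Obtain $N_{i+1}$ by adding to $N_i$ every cluster that meets a listed set. We output $N=N_b$.

If a listed set meets a cluster, then it is left either by an edge inside that cluster or by the edge from that cluster to $r$. So it meets at most $2b$ clusters. By Theorem 1, $N$ consists of at most $1+2b^2\cdot16^b$ clusters. Clusters have size $2^{O(ab)}$ and degrees are at most $D$, which gives the bounds on size and time.

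Let $C$ be a witness containing $v$. It contains no whole cluster, so each cluster it meets contains an edge leaving $C$. Thus $C$ meets at most $b$ clusters. In $G_i$, the component $C_0$ of $C\cap V(G_i)$ containing $v$ therefore has order at most $d(C)+b\le2b$. Hence $C_0$ is contained in a listed set.

If $C\not\subseteq N_i$, then $C_0$ contains a vertex outside $N_i$, because $C$ is connected. In that case $N_{i+1}$ gains a cluster meeting $C$. It follows that $C\subseteq N_b$. ∎

**Theorem 14.** *For $a\ge3$ and $b\ge1$, one can find an $(a,b)$-carving of a connected graph, or determine that none exists, in time $2^{O(ab)}n+O(m)$.*

*Proof.* First reduce every edge multiplicity to at most $b+1$. This does not change which sets have order at most $b$. If a carving exists, then each vertex now sends at most $b+1$ edges to each other branch at its neighbor in the carving. We therefore reject if some degree exceeds $D$. Contracting a set of order at most $b$ preserves this degree bound.

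We maintain a clustering of the current graph and a list $L$ of vertices that meets every witness. Initially $L=V$. While the graph has more than $s$ vertices and $L$ is nonempty, pick $v\in L$ and compute $N$ by Lemma 13. Apply Proposition 9(1) to $N$ in the graph obtained by identifying all vertices outside $N$, if there are any. Subsets of $N$ have the same orders in both graphs. There are two cases.

- **All members of the resulting family have at most $a^b$ vertices.** Then no witness contains $v$, and we remove $v$ from $L$.
- **Some member is larger.** Apply Lemma 11 to it in the same small graph, and contract the resulting set $Z$ to a vertex $z$. Store the certificate of $Z$, remove the vertices of $Z$ from $L$, and insert $z$. A witness of $G/Z$ avoiding $z$ is also a witness of $G$ avoiding $Z$, so $L$ still meets every witness.

After a contraction, the clusters that met $Z$ together form a connected set. Provided that more than $s$ vertices remain in the graph, we add an adjacent cluster to this set if it has at most $s$ vertices, and then cluster it afresh.

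Every iteration takes time $2^{O(ab)}$. There are at most $n$ contractions and at most $2n$ insertions into $L$, so there are at most $3n$ iterations. By Lemma 10, contractions do not affect the existence of a carving.

If more than $s$ vertices remain at the end, then there is no witness, and we reject by Lemma 12. Otherwise we apply Proposition 9(2). If it finds a carving, we undo the contractions by substituting the stored certificates, whose total size is $O(n)$. ∎

We can now prove the main result.

**Theorem 15.** *Given a graph $G$ and $k\ge1$, one can find a tree-cut decomposition of slim width at most $k$, or determine that $\mathrm{stcw}(G)>k$, in time $2^{O(k^2)}n+O(m)$. The same holds for $\mathrm{tcw}$ and $\mathrm{tcw}_0$. For simple graphs, an optimal decomposition can be computed in time $2^{O(k^2)}n$, where $k$ is the optimal width.*

*Proof.* The graphs with $\mathrm{tcw}\le1$ or $\mathrm{stcw}\le1$ are the forests, and those with $\mathrm{tcw}_0\le1$ are the edgeless graphs. Singleton bags give the decompositions in these cases.

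For $k\ge2$, apply Lemma 3. A $(2,2)$-carving exists exactly when there are at most two vertices. For $k\ge3$, use Theorem 14 with $a=b=k$.

A graph of tree-cut width at most $k$ has treewidth at most $2k^2+3k$ [7], and hence $O(k^2n)$ edges if it is simple. Trying $k=1,2,\dots$ gives the last statement. ∎

A graph has carving-width at most $k$ precisely when its maximum degree is at most $k$ and each of its components has a $(3,k)$-carving. So Theorem 14 with $a=3$ also yields the following.

**Corollary 16.** *One can find a carving of width at most $k$, or determine that none exists, in time $2^{O(k)}n$.*

## 5 A Matching Lower Bound

A torso may have $k$ vertices of degree $k$, and this leaves room to encode $\Theta(k^2)$ Boolean variables. We first express satisfiability as a multiway cut problem (cf. [6]) with $k-1$ terminals. We then force the parts to be the branches at a single node, in the spirit of the NP-hardness proof in [12].

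**Theorem 17.** *Deciding whether $\mathrm{stcw}(G)\le k$ is NP-complete. Unless ETH fails, it cannot be done in time $2^{o(k^2)}n^{O(1)}$, even for simple graphs. The same holds for $\mathrm{tcw}$ and $\mathrm{tcw}_0$.*

*Proof.* Membership in NP follows from Lemma 3. We reduce from satisfiability of a formula $\varphi$ with $\nu$ variables, in which every clause has between one and three literals on distinct variables and every variable occurs in at most three clauses. This problem is NP-hard by a linear-size reduction from 3-SAT [21]. By the Sparsification Lemma [11], it has no $2^{o(\nu)}$-time algorithm under ETH. Put
$$p=\lceil\sqrt\nu\,\rceil,\qquad \beta=60p,\qquad k=1200p.$$

**The multiway cut instance.** Give each of the $2\nu$ literals a color $\chi(\ell)\in\{1,\dots,k-1\}$. We require that each color is used at most $p$ times, and that distinct literals get distinct colors whenever their variables coincide or share a clause. A greedy coloring works, since at most $13+2p$ colors are forbidden at any step.

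The graph $H$ has terminals $t_1,\dots,t_{k-1}$ and one *formula vertex* for each variable and each clause. A variable $x$ has the *list* $\{\chi(x),\chi(\bar x)\}$, and a clause $C$ has the list $\{\chi(\ell):\ell\in C\}$. Join each formula vertex to $t_i$ by three parallel edges for every $i$ in its list. Join each clause to each of its variables by one edge.

Consider partitions $(P_1,\dots,P_{k-1})$ of $V(H)$ with $t_i\in P_i$. The *cost* of a partition is the number of edges between different parts. A partition is *proper* if every formula vertex lies in a part from its list. Let
$$\kappa=3\nu+4\sum_C(|C|-1)\le15\nu.$$

Moving a formula vertex from a part outside its list to a part in its list saves three edges and cuts at most three. So some partition of minimum cost is proper. A proper partition cuts exactly $3\nu+3\sum_C(|C|-1)$ edges at terminals. It also defines an assignment, in which a literal is true if its variable lies in the part of that literal's color.

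A clause placed in $P_{\chi(\ell)}$ has at most one uncut edge to its variables, and it has one exactly when $\ell$ is true. Therefore every partition has cost at least $\kappa$, and cost $\kappa$ is attained if and only if $\varphi$ is satisfiable.

Each color appears in at most $4p$ lists, and formula vertices have degree at most $12$. Hence $d_H(\{t_i\})\le12p\le\beta$. In a proper partition, at most $12p+48p=\beta$ edges are incident with $P_i$.

**The graph $G$.** Obtain $G^*$ from $H$ as follows.

- Triple every edge.
- Add a *hub* $h$, joined to each terminal by $k-3\beta$ parallel edges.
- Add $\tau=(k-1)\beta-2\kappa\ge0$ *tokens*, each joined to $h$ by three parallel edges.

Let $G$ be the simple graph obtained by subdividing every edge of $G^*$ once. It has $O(\nu)$ vertices. If $Y\subseteq V(G^*)\setminus\{h\}$ contains exactly one terminal and $\tau_Y$ tokens, then
$$d_{G^*}(Y)=k-3\beta+3\,d_H(Y\cap V(H))+3\tau_Y.\tag{3}$$

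**If $\mathrm{tcw}(G)\le k$, then $\varphi$ is satisfiable.** The graph $G^*$ is 3-edge-connected, so $Q=V(G^*)$ is a 3-class of $G$ with $G_Q=G^*$. By Lemma 3, $G^*$ has a $(k,k)$-carving.

At the neighbor of the leaf $h$ there are at most $k-1$ other branches. None contains two terminals, since its order would be at least $2(k-3\beta)>k$. Thus these branches are $Y_1,\dots,Y_{k-1}$ with $t_i\in Y_i$. Each has order at most $k$; for $Y_i=\{t_i\}$ this follows from (3).

Put $P_i=Y_i\cap V(H)$. By (3), we have $d_H(P_i)+\tau_{Y_i}\le\beta$. Summing over $i$ shows that twice the cost of $(P_1,\dots,P_{k-1})$ is at most $(k-1)\beta-\tau=2\kappa$. So $\varphi$ is satisfiable.

**If $\varphi$ is satisfiable, then $\mathrm{tcw}_0(G)\le k$.** Take a proper partition of cost $\kappa$, and add $\beta-d_H(P_i)\ge0$ tokens to $P_i$. This uses exactly $\tau$ tokens. Place each subdivision vertex with one of its neighbors other than $h$. By (3), we obtain a partition of $V(G)\setminus\{h\}$ into sets $Y_i$ of order $k$.

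We show that each $Y_i$ is good for $a=b=k$. Split the subdivision vertices between $h$ and $t_i$ into two sets of size at most $k/2$. Both have order at most $k$, so both are good.

Let $R_i$ consist of the remaining vertices of $Y_i\setminus\{t_i\}$. It contains at most $4p$ formula vertices of degree at most $36$, at most $\beta$ tokens of degree $3$, and at most $6\beta$ subdivision vertices. Its degree sum is at most $144p+15\beta=1044p<k$. So $R_i$ has fewer than $k$ vertices and order less than $k$, which makes it good.

Thus $Y_i$ is a disjoint union of four good sets and is itself good. By (2), $G$ has a $(k,k)$-carving, and hence $\mathrm{tcw}_0(G)\le k$.

Since $\mathrm{tcw}\le\mathrm{stcw}\le\mathrm{tcw}_0$, the reduction is correct for all three parameters. The theorem follows because $k^2=O(\nu)$. ∎

## 6 Discussion of Algorithmic Applications

The dynamic programs in [8], adapted from those in [3], run on a spanning tree $T$ of a supergraph $H$ of a simple graph $G$. An edge of $H$ outside $T$ *passes* a vertex if that vertex lies on the path in $T$ between the ends of the edge. The width of $(H,T)$ is one plus the maximum number of edges passing a vertex. The *super edge-cut width* $\mathrm{sec}(G)$ is the least width of such a pair.

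Ganian and Korchemna proved $\mathrm{stcw}\le\mathrm{sec}^2+4\,\mathrm{sec}$ and $\mathrm{sec}\le3(\mathrm{stcw}+1)^2$. Combined with their approximation, the second bound guarantees a pair of width $O(k^6)$ when $\mathrm{stcw}(G)=k$. We improve both inequalities and this guarantee.

**Proposition 18.** *Let $G$ be simple and $k=\mathrm{stcw}(G)$. Then*
$$k\le\max\{3,\mathrm{sec}(G)\}\qquad\text{and}\qquad\mathrm{sec}(G)\le k(k-1)+1.$$
*A pair of width at most $k(k-1)+1$ can be computed in time $2^{O(k^2)}n$. For every $j\ge3$, some simple graph has $\mathrm{stcw}\le j$ and $\mathrm{sec}>(j-1)(j-2)$.*

*Proof.* Let $(H,T)$ have width $\ell=\mathrm{sec}(G)$. View $T$ as a tree-cut decomposition of $H$ with singleton bags. Its adhesions are at most $\ell$. The torso at a node $t$ consists of a star centered at $t$ and a graph $\Gamma_t$ formed by the at most $\ell-1$ edges passing $t$.

Consider each component of $\Gamma_t$ that avoids $t$ and is a tree with at least one edge. Choose a leaf $Y$ of this component and its neighbor $Y'$. Move the two corresponding subtrees from $t$ to a new empty node adjacent to $t$. Since $d(Y)=2$, the new adhesion is $d(Y\cup Y')=d(Y')$, and the new torso has three vertices. Torsos at other nodes are unaffected.

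Afterwards, each component of $\Gamma_t$ accounts for no more torso vertices of degree at least two, other than $t$, than it has edges. So the 2-center at $t$ has at most $\ell$ vertices. Doing this at every node gives $\mathrm{stcw}(H)\le\max\{3,\ell\}$. The first inequality follows, since slim tree-cut width is monotone under taking subgraphs [8].

The second inequality is trivial for forests, so let $k\ge2$. Compute a $(k,k)$-carving of each 2-class. Join these trees by the bridges of $G$, extend the resulting forest to a tree $T$, and put $H=G\cup T$. Edges outside $T$ pass only nodes of the carving of their own class.

Consider a non-leaf of a carving with $x$ adjacent leaves. If $x=0$, at most $k^2/2$ edges pass it. If $x\ge1$, at most $k(k-x)+\binom x2$ edges pass it. Both numbers are at most $k(k-1)$. An edge passing a leaf of a carving also passes the neighbor of that leaf, so the same bound holds at leaves.

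For the last statement, take $j-1$ disjoint paths on $j-1$ vertices each, and add a vertex $h$ adjacent to all their vertices. This graph has a $(j,j)$-carving. Fix a pair $(H,T)$ and one of the paths, and suppose that $i$ of the edges from $h$ to this path belong to $T$. The other $j-1-i$ such edges pass $h$. The path meets at least $i$ components of $T-h$, so at least $i-1$ of its own edges pass $h$ too. Each path thus contributes at least $j-2$ edges passing $h$. ∎

## 7 Conclusion

Optimal decompositions for slim tree-cut width and tree-cut width can be computed in time $2^{O(k^2)}n$. This answers the question of Ganian and Korchemna, and under ETH the running time is optimal up to the constant in the exponent.

Our lower bound concerns exact computation only, so a constant-factor approximation in time $2^{O(k)}n$ remains possible. It would also be interesting to know whether stable families have a counterpart for vertex separators that leads to single-exponential exact algorithms for branch-width or treewidth.
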